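\documentclass[oneside,reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\p}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Impinging jets under gravity]{A short proof of the existence of
impinging jets under gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Du and Xin proved that a planar ideal fluid leaving an asymmetric
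nozzle at height $H$ above the ground forms a steady impinging jet, with
smooth detachment at both ends of the nozzle, whenever the flux exceeds
$2\sqrt{gH^3}$. We give a short proof of this theorem. The requirement that
the free surfaces start at the ends of the nozzle is expressed as the
vanishing of a vertical force. This condition passes to limits, and the two
unknown parameters of the flow are then supplied by the
Knaster--Kuratowski--Mazurkiewicz lemma. Smooth detachment follows from
Schwarz reflection. The only result on free boundaries that we quote is the
interior regularity theorem of Alt and Caffarelli. The proof works for every
flux above $\sqrt{32gH^3/27}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

A stream of liquid that leaves a nozzle and strikes a plate divides into two
sheets, which run off along the plate. Such flows occur in jet cooling, in
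coating processes and beneath aircraft that take off vertically. Their
simplest model is a steady planar potential flow whose two free surfaces are
at atmospheric pressure. For weightless fluids this model has long been
studied by conformal mapping; see \cite{BZ}. Gravity makes the speed on a free
surface depend on its unknown height, and this deprives the hodograph method
of its main advantage.

An existence theory for general nozzles grew out of the minimum problem of Alt
and Caffarelli \cite{AC}. Alt, Caffarelli and Friedman applied it to
asymmetric jets \cite{ACF1}, jets with gravity \cite{ACF2} and axially
symmetric jets \cite{ACF3}; see also the monograph \cite{Fr}. The method was
later extended to rotational and to compressible impinging jets
\cite{CDW,CDZ}, and to compressible jets with vorticity \cite{LSTX}.
Uniqueness for weightless asymmetric jets was recently obtained by Cheng and
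Gu \cite{CG}. The work closest to ours is that of Cheng, Du and Xin
\cite{CDX}, who proved the existence of the asymmetric impinging jet under
gravity.

The main difficulty in \cite{CDX} is to choose two parameters, the Bernoulli
constant and the flux of the left sheet, so that both free surfaces start at
the ends of the nozzle. There the starting points are shown to depend
continuously on the parameters and monotonically on the flux, and the
Bernoulli constant is chosen by an extremal argument. Case-by-case arguments
then determine the shape of the free surfaces and exclude a vanishing sheet.

Our purpose is to give a simpler proof, based on the following observation.
The variational problem has an artificial ceiling at the level of the orifice.
A free surface that starts too far out leaves fluid pressing on this ceiling.
One that starts too far in leaves a pressure jump across the orifice. Both
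defects appear as a vertical force, and this force is an integral expression
in the stream function which is continuous under convergence of minimizers.
The parameters for which it vanishes on the left ceiling, on the orifice and
on the right ceiling therefore form three closed sets. These sets cover a
triangle, and each misses one side, so they have a common point.

\subsection{The physical problem}

The ground is the line $N=\{y=0\}$, and gravity $g>0$ acts downwards. Let
$0<H<H_1<H_2$. The nozzle walls are the graphs
$N_i=\{x=g_i(y),\ H\le y<H_i\}$, where
\[
g_i\in C^{2,\alpha}_{\rm loc}([H,H_i)),\qquad g_1<g_2\ \text{ on }[H,H_1),\qquad
g_i(H)=(-1)^i,\qquad \lim_{y\uparrow H_i}g_i(y)=-\infty .
\]
They end at $A_1=(-1,H)$ and $A_2=(1,H)$. Free streamlines $\Gamma_1,\Gamma_2$
issue from these points, and together with $N_1,N_2,N$ they bound the fluid
region $\Omega_0$. The velocity $(u,v)$ and the pressure $p$ satisfy
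\begin{equation}\label{euler}
u_x+v_y=0,\quad v_x-u_y=0,\quad uu_x+vu_y+p_x=0,\quad uv_x+vv_y+p_y=-g
\quad\text{in }\Omega_0 .
\end{equation}
The flux $Q$ through the nozzle and the atmospheric pressure $p_{atm}$ are
given. We use the notion of solution of \cite{CDX}.

\begin{definition}\label{def}
We call $(u,v,p,\Gamma_1,\Gamma_2)$ a \emph{solution of the impinging jet
problem} if it carries the flux $Q$ and has the following properties.

{\bf Property 1.} There are $h_1,h_2\in(0,H)$ such that $\Gamma_i$ is a graph
$x=k_i(y)$ with $k_i\in C^1((h_i,H])$, and $(-1)^ik_i(y)\to+\infty$ as
$y\downarrow h_i$.

{\bf Property 2.} Each $k_i$ is analytic in $(h_i,H)$ and satisfies the
\emph{continuous fit} condition $k_i(H)=g_i(H)$ and the \emph{smooth fit}
condition $k_i'(H-0)=g_i'(H+0)$.

{\bf Property 3.} The functions $u,v,p$ lie in
$C^{1,\alpha}(\Omega_0)\cap C^0(\overline{\Omega}_0)$ and solve \eqref{euler},
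and the velocity is tangent to $\p\Omega_0$.

{\bf Property 4.} The pressure on $\Gamma_1\cup\Gamma_2$ equals $p_{atm}$.
\end{definition}

\subsection{Main results}

\begin{theorem}\label{thm1}
Let $p_{atm}\in\R$ and $Q>\sqrt{32gH^3/27}$. Then the impinging jet problem
has a solution with the following further properties.

{\rm(1)} $v<0$ in $\Omega_0\cup\Gamma_1\cup\Gamma_2$.

{\rm(2)} Exactly one streamline $\Gamma$ separates the fluid that leaves to
the left from the fluid that leaves to the right. It is a smooth graph
$x=k(y)$, which comes from the inlet of the nozzle and meets $N$ at a single
point $S$.

{\rm(3)} $\Gamma$ meets $N$ at a right angle, that is, $k'(0+0)=0$.
\end{theorem}

The far field of this solution is as follows.

\begin{theorem}\label{thm2}
The fluxes $Q_1$ and $Q_2=Q-Q_1$ of the two sheets are positive, and are
determined from $h_1,h_2$ by
\[
\frac{Q_1^2}{2h_1^2}+gh_1=\frac{Q_2^2}{2h_2^2}+gh_2=:\ld .
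\]
As $(-1)^ix\to+\infty$, locally uniformly for $y\in(0,h_i)$,
\[
(u,v,p)\to\Big((-1)^i\frac{Q_i}{h_i},\ 0,\ p_{atm}+g(h_i-y)\Big).
\]
As $x\to-\infty$, locally uniformly for $y\in(H_1,H_2)$,
\[
(u,v,p)\to\Big(\frac{Q}{H_2-H_1},\ 0,\ p_{atm}+\ld-gy-\frac{Q^2}{2(H_2-H_1)^2}\Big).
\]
In all three limits, $\nabla(u,v)\to0$ and $\nabla p\to(0,-g)$.
\end{theorem}

\begin{remark}
Since $32/27<4$, Theorem \ref{thm1} contains \cite[Theorem 1.1]{CDX}, which
assumes $Q>2\sqrt{gH^3}$. We do not claim that the new constant is optimal.
Theorem \ref{thm2} gives \cite[Theorem 1.2]{CDX} without the assumption that
the walls are graphs over the $x$-axis far upstream.
\end{remark}

\begin{remark}
The proof needs no barriers for the truncated problem, no Lipschitz or flatness
estimates near the ceiling, and no continuity or monotonicity of the starting
points in the parameters. The asymptotic widths and the positivity of $Q_1,Q_2$
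come from a one-dimensional computation. The smooth fit, which \cite{CDX}
quotes from \cite{ACF3,Fr}, is proved directly. Apart from textbook facts on
Sobolev, harmonic and holomorphic functions, we rely only on Theorems
\ref{AC} and \ref{KKM} in the appendix.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The functional, the ceiling and the
comparison of a minimizer with its translates come from
\cite{ACF1,ACF2,ACF3}. The two-parameter formulation, the use of Hopf's lemma
to get $v<0$ on $\Gamma_i$ and the reflection at $S$ are as in \cite{CDX}. Our
force is the vertical component of the usual domain variation, which is the
basis of the variational solutions studied in \cite{VW,KW}. Lemma \ref{cont}
uses hole filling \cite{Wi,GG}. Lemma \ref{ends} is a short substitute for the
non-oscillation lemma of Alt, Caffarelli and Friedman. Lemma \ref{mixed} is a
local form of a classical mixed boundary value problem \cite{Mu}.
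\end{remark}

In Section 2 we construct minimizers and study their vertical force. In
Section 3 we choose the parameters and verify both fit conditions. Section 4
treats the far field and Section 5 the interface $\Gamma$.

\section{Variational formulation of the impinging jet problem}

\subsection{The free boundary problem}

We look for constants $m=Q_1$ and $\ld$ and a stream function $\psi$ such that,
with $\Ld(y)=2\ld-2gy$,
\begin{equation}\label{fbp}
\begin{cases}
\Delta\psi=0\ \text{ in }\Omega_0=\{y>0,\ 0<\psi<Q\},\qquad
|\nabla\psi|^2=\Ld\ \text{ on }\Gamma_1\cup\Gamma_2,\\
\psi=0\ \text{ on }N_1\cup\Gamma_1,\qquad \psi=m\ \text{ on }N,\qquad
\psi=Q\ \text{ on }N_2\cup\Gamma_2 .
\end{cases}
\end{equation}
Then \eqref{euler}, the tangency condition and Property 4 hold for
\begin{equation}\label{uvp}
u=\psi_y,\qquad v=-\psi_x,\qquad p=p_{atm}+\tfrac12\big(\Ld-|\nabla\psi|^2\big).
\end{equation}
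Throughout, $0\le m\le Q$ and $\ld>gH$. Hence $0<\Ld(H)\le\Ld\le2\ld$ in the
strip $D=\{0<y<H\}$.

The regions behind the walls are the disjoint closed sets
\[
K_1=\{H\le y<H_1,\ x\le g_1(y)\},\qquad
K_2=\{H\le y<H_2,\ x\ge g_2(y)\}\cup\{y\ge H_2\}.
\]
Put $\Omega=\{y>0\}\setminus(K_1\cup K_2)$, and let $G=\Omega\cap\{y>H\}$ be the
interior of the nozzle. The points $A_1,A_2$ divide the line $y=H$ into the
orifice and the two ceilings,
\[
I_0=(-1,1)\times\{H\},\qquad I_1=(-\infty,-1)\times\{H\},\qquad
I_2=(1,\infty)\times\{H\}.
\]

\subsection{The variational approach}

Let $O\subset\{y>0\}$ be open. A function $\psi\in H^1_{\rm loc}(O)$ is
\emph{admissible} if $0\le\psi\le Q$, $\psi=0$ a.e.\ in $K_1\cap O$ and
$\psi=Q$ a.e.\ in $K_2\cap O$. Let $\chi_\psi$ be the characteristic function
of $G\cup\{0<\psi<Q\}$, and set
\[
J_\ld(\psi;E)=\int_E|\nabla\psi|^2+\int_{E\cap D}\Ld\chi_\psi .
\]
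An admissible $\psi$ is a \emph{local minimizer in $O$} if
$J_\ld(\psi;E)\le J_\ld(\phi;E)$ for every compact $E\subset O$ and every
admissible $\phi$ that equals $\psi$ outside $E$.

For large $n$, let $T_n$ be the first height at which $g_2=1-n$. Then
$T_n\to H_2$. We always assume that $T_n>H_1$ and $n>2+\sup g_2$, and we put
$R_n=(-n,n)\times(0,T_n)$ and $\tau(t)=\min\{t_+,1\}$. Let $\mathcal A_{n,m}$
consist of the admissible functions in the strip $\{0<y<T_n\}$ that have square
integrable gradient, equal $0$ for $x\le-n$ and $Q$ for $x\ge n$, and have the
traces
\begin{equation}\label{traces}
\psi(x,T_n)=Q\,\tau(x+n),\qquad
\psi(x,0)=m\,\tau(x+n)+(Q-m)\,\tau(x-n+1).
\end{equation}
Thus the fluid enters through a slot in the top and leaves through two slots
in the ground. Both traces are nondecreasing in $x$.

{\bf The truncated problem $(P_{n,m,\ld})$.} Minimize
$J_\ld(\psi):=J_\ld(\psi;\{0<y<T_n\})$ over $\mathcal A_{n,m}$.

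The prescribed values form a Lipschitz function on a closed set, so
$\mathcal A_{n,m}$ is not empty. Since $\chi_\psi$ is lower semicontinuous
under a.e.\ convergence, minimizers exist and form a weakly compact subset of
$H^1(R_n)$. Each of them is a local minimizer in $R_n$.

All our energy estimates come from one comparison. Let $\psi$ be a minimizer of
either kind, and let $0\le\eta\le1$ be a compactly supported Lipschitz
function. Suppose that $\tilde\psi=\eta^2\phi+(1-\eta^2)\psi$ is a competitor
for $\psi$. The Cauchy--Schwarz inequality gives
\[
|\nabla\tilde\psi|^2\le(1-\eta^2)|\nabla\psi|^2+|\eta\nabla\phi+2(\phi-\psi)\nabla\eta|^2,
\]
and therefore
\begin{equation}\label{cut}
J_\ld(\psi;\{\eta=1\})\le\int|\eta\nabla\phi+2(\phi-\psi)\nabla\eta|^2
+\int_{D\cap\{\eta=1\}}\Ld\chi_\phi+2\ld\,|\{0<\eta<1\}| .
\end{equation}

\subsection{Properties of the minimizers}

\begin{lemma}\label{cont}
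Let $\ld$ range over a bounded set.

{\rm(1)} Local minimizers in $O$ satisfy uniform $H^1$ and H\"older bounds on
each compact subset of $O$.

{\rm(2)} Minimizers of $(P_{n,m,\ld})$ are continuous in $\{0<y<T_n\}$. On
$[2-n,n-2]\times[0,H]$ they satisfy a H\"older bound independent of $n,m,\ld$.
\end{lemma}

\begin{proof}
Apply \eqref{cut} with a constant $\phi=c$ and a standard cut-off between small
concentric discs $B_r\subset B_{2r}$. This gives
\[
\int_{B_r}|\nabla\psi|^2\le Cr^{-2}\int_{B_{2r}\setminus B_r}|\psi-c|^2+Cr^2\le C .
\]
If no values are prescribed in $B_{2r}$, let $c$ be the mean of $\psi$ on the
annulus. If the centre is a boundary point near which the prescribed value is
constant, let $c$ be that constant; at the ground, extend $\psi$ by $m$. In the
second case $\psi=c$ on a fixed proportion of the annulus, since the boundary
is locally Lipschitz. In both cases Poincar\'e's inequality yields
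\[
\int_{B_r}|\nabla\psi|^2\le C\int_{B_{2r}\setminus B_r}|\nabla\psi|^2+Cr^2 .
\]
Adding $C\int_{B_r}|\nabla\psi|^2$ to both sides and iterating, we get
$\int_{B_r}|\nabla\psi|^2\le Cr^{2\beta}$ for some $\beta>0$. Morrey's lemma
finishes the proof. The constants depend only on $Q$, the bound for $\ld$ and
the local geometry of the boundary, which is uniform along $\overline D$.
\end{proof}

The free boundaries of a local minimizer in $O$ are
\[
\Gamma_1=O\cap D\cap\p\{\psi>0\},\qquad \Gamma_2=O\cap D\cap\p\{\psi<Q\}.
\]

\begin{lemma}\label{harm}
Let $\psi$ be a local minimizer in $O$.

{\rm(1)} If $\chi_\psi=1$ a.e.\ in a disc $B\Subset O\cap\Omega$, then $\psi$
is harmonic in $B$. In particular $\psi$ is harmonic in $O\cap G$ and in
$\{0<\psi<Q\}$.

{\rm(2)} Each $\Gamma_i$ is locally an analytic arc with $\{0<\psi<Q\}$ on one
side. From that side $\psi$ is smooth up to $\Gamma_i$, and
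$|\nabla\psi|^2=\Ld$ on $\Gamma_i$. Consequently
\begin{equation}\label{riesz}
\Delta(Q-\psi)=\sqrt\Ld\,ds|_{\Gamma_2}\quad\text{in }D\cap\{\psi>0\}.
\end{equation}
\end{lemma}

\begin{proof}
(1) Harmonic replacement in $B$ cannot increase $\chi_\psi$, and it lowers the
Dirichlet integral unless $\psi$ is harmonic.

(2) Near a point of $\Gamma_1$ we have $\psi<Q$. Truncating competitors at $Q$,
we see that $\psi$ minimizes $\int|\nabla\phi|^2+\Ld1_{\{\phi>0\}}$ there, so
Theorem \ref{AC} applies. Near $\Gamma_2$, use $Q-\psi$.
\end{proof}

We shall use the fact that an open set is connected if its horizontal sections
are intervals and its projection on the $y$-axis is an interval. In particular
$G$ and $G\cap R_n$ are connected. By the strong maximum principle, minimizers
of $(P_{n,m,\ld})$ satisfy $0<\psi<Q$ in $G\cap R_n$.

\begin{proposition}\label{mono}
Problem $(P_{n,m,\ld})$ has exactly one minimizer $\psi_{n,m,\ld}$ that is
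nondecreasing in $x$. For fixed $n$, it depends continuously on $(m,\ld)$,
locally uniformly in $R_n$.
\end{proposition}

\begin{proof}
Write $\psi^\e(x,y)=\psi(x+\e,y)$. Let $\psi,\tilde\psi$ be minimizers and
$\e>0$. The functions $\min\{\psi,\tilde\psi^\e\}$ and
$\max\{\psi^{-\e},\tilde\psi\}$ belong to $\mathcal A_{n,m}$. As $J_\ld$ is
invariant under horizontal translations, their energies add up to
$J_\ld(\psi)+J_\ld(\tilde\psi)$. Hence both are minimizers.

{\bf Step 1.} \emph{Existence.} Choose a minimizer $\psi$ with the least
$\int_{R_n}\psi$. Then $\min\{\psi,\psi^\e\}=\psi$ for all $\e>0$, so $\psi$ is
nondecreasing in $x$.

{\bf Step 2.} \emph{Uniqueness.} Let $\psi,\tilde\psi$ be nondecreasing
minimizers, and put $\phi=\min\{\psi,\tilde\psi^\e\}$. On $N_1\cap R_n$ we have
$\psi=0<\tilde\psi^\e$. So $\phi=\psi$ in a nonempty open subset of the
connected set $W=\{0<\psi<Q\}$. By Lemma \ref{harm}(1) and unique continuation,
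the set of points of $W$ near which $\phi=\psi$ is relatively closed. Hence
$\phi=\psi$ in $W$, and by monotonicity everywhere. Thus
$\psi\le\tilde\psi^\e$. Let $\e\to0$ and exchange $\psi$ and $\tilde\psi$.

{\bf Step 3.} \emph{Continuity.} Let $(m_j,\ld_j)\to(m,\ld)$. Given
$\phi\in\mathcal A_{n,m}$ and $0<\delta<H$, truncate
\[
\phi+(m_j-m)\big(\tau(x+n)-\tau(x-n+1)\big)(1-y/\delta)_+
\]
to the range $[0,Q]$. This is a competitor in $\mathcal A_{n,m_j}$, and it shows
that
\[
\limsup_j J_{\ld_j}(\psi_{n,m_j,\ld_j})\le J_\ld(\phi)+4n\ld\delta .
\]
Let $\delta\to0$. By lower semicontinuity, every weak subsequential limit is a
nondecreasing minimizer, hence equals $\psi_{n,m,\ld}$. The convergence is
locally uniform by Lemma \ref{cont}.
\end{proof}

\subsection{The vertical force and the free boundaries}

For a local minimizer $\psi$ in $O$, define a distribution $F_\psi$ by
\begin{equation}\label{force}
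\langle F_\psi,\zeta\rangle=\int\Big(|\nabla\psi|^2\zeta_y
-2\psi_y\nabla\psi\cdot\nabla\zeta+\chi_\psi(\Ld\zeta)_y\Big),
\qquad\zeta\in C_c^\infty(O).
\end{equation}
Where $\psi$ is harmonic and $\chi_\psi=1$, the integrand is the divergence of
$\zeta\big((|\nabla\psi|^2+\Ld)e_y-2\psi_y\nabla\psi\big)$. So $F_\psi=0$ in any
disc as in Lemma \ref{harm}(1). Next let a smooth arc $\gamma$ divide a disc
into a part where $\chi_\psi=1$ and a part where $\chi_\psi=0$, and let $\psi$
be smooth up to $\gamma$ from the first part. In that disc,
\begin{equation}\label{jump}
\langle F_\psi,\zeta\rangle=\int_\gamma\big(\Ld-|\nabla\psi|^2\big)\nu_y\,\zeta\,ds ,
\end{equation}
where $\nu$ is the normal pointing out of the fluid. In view of \eqref{uvp},
$F_\psi$ is twice the vertical force exerted by the excess pressure. By Lemma
\ref{harm}(2),
\begin{equation}\label{supp}
\supp F_\psi\subset Z:=N_1\cup N_2\cup\{y=H\}.
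\end{equation}

\begin{definition}
We say that $\psi$ is \emph{balanced on $I_i$} if
$\supp F_\psi\cap I_i=\varnothing$.
\end{definition}

\begin{lemma}\label{compact}
Let $\psi_j$ be local minimizers in $O$ with parameters $\ld_j\to\ld>gH$, and
let $\psi_j\to\psi$ locally uniformly. Then $\psi$ is a local minimizer in $O$.
If every $\psi_j$ is balanced on $I_i$, then so is $\psi$.
\end{lemma}

\begin{proof}
By Lemma \ref{cont}, $\psi_j\to\psi$ weakly in $H^1_{\rm loc}(O)$. Let $\phi$ be
admissible and equal to $\psi$ outside a compact set $E\subset O$. Apply
\eqref{cut} to $\psi_j$ with $\eta=(1-\dist(\cdot,E)/\delta)_+$. Since
$(\phi-\psi_j)\nabla\eta\to0$ in $L^\infty$, letting $j\to\infty$ and then
$\delta\to0$ gives
\[
J_\ld(\psi;E)\le\liminf_j J_{\ld_j}(\psi_j;E)\le\limsup_j J_{\ld_j}(\psi_j;E)\le J_\ld(\phi;E).
\]
So $\psi$ is a local minimizer. For $\phi=\psi$ we find that the energies
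converge. Both terms of the energy are lower semicontinuous, so each converges.
It follows that $\nabla\psi_j\to\nabla\psi$ in $L^2_{\rm loc}$ and, since
$\liminf\chi_{\psi_j}\ge\chi_\psi$, that $\chi_{\psi_j}\to\chi_\psi$ in
$L^1_{\rm loc}$. (For $y>H$ these characteristic functions all coincide.)
Hence $F_{\psi_j}\to F_\psi$ as distributions. By \eqref{supp}, being balanced
on $I_i$ means that the support lies in the fixed closed set $Z\setminus I_i$,
and this passes to the limit.
\end{proof}

If $\psi$ is nondecreasing in $x$, we define, for $0<y<H$ and with values in
$[-\infty,+\infty]$,
\[
k_1(y)=\sup\{x:\psi(x,y)=0\},\qquad k_2(y)=\inf\{x:\psi(x,y)=Q\}.
\]

\begin{lemma}\label{ends}
Let $\psi$ be either $\psi_{n,m,\ld}$ or a local minimizer in $\{y>0\}$ that is
nondecreasing in $x$. Then the limits $\ell_i=\lim_{y\uparrow H}k_i(y)$ exist in
$[-\infty,+\infty]$.
\end{lemma}

\begin{proof}
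Suppose that $\liminf_{y\uparrow H}k_2<x_0<\limsup_{y\uparrow H}k_2$. Then
$\psi(x_0,H)=Q$, so $\psi>0$ in a small disc $B$ centred at $(x_0,H)$. In $B$
the continuous function $Q-\psi\ge0$ is harmonic where it is positive. It is
therefore subharmonic, and its Laplacian is a locally finite measure. By
\eqref{riesz}, $\Gamma_2$ has finite length in $\frac12B$. But every vertical
line close to $x=x_0$ meets $\Gamma_2\cap\frac12B$ infinitely often, so this
length is infinite. The same argument applies to $k_1$.
\end{proof}

\begin{lemma}\label{cover}
{\rm(1)} Every $\psi_{n,m,\ld}$ is balanced on at least one of $I_0,I_1,I_2$.

{\rm(2)} There is a constant $C_0$, independent of $n$ and $m$, such that
$\ld\le C_0$ whenever $\psi_{n,m,\ld}$ is balanced on $I_0$.
\end{lemma}

\begin{proof}
Write $\psi=\psi_{n,m,\ld}$.

(1) If $\ell_2\le1$, then $\psi\equiv Q$ near each point of $I_2$, so $\psi$ is
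balanced on $I_2$. Likewise $\psi$ is balanced on $I_1$ if $\ell_1\ge-1$. In the
remaining case $\ell_1<-1$ and $\ell_2>1$. Then $\chi_\psi=1$ a.e.\ near each
point of $I_0$, so $\psi$ is balanced on $I_0$.

(2) We may assume $\ld\ge1$. Fix a small disc $B_{2r}\Subset\Omega$ centred at
$(0,H)$. Use \eqref{cut} with $\phi=0$ and with $\eta$ equal to $1$ on $B_r$ and
falling linearly to $0$ over a distance $r/\sqrt\ld$. This gives
$J_\ld(\psi;B_r)\le C\sqrt\ld$. Now fix $\zeta\in C_c^\infty(B_r)$ with
$\int\zeta(x,H)\,dx=1$. Since $\chi_\psi=1$ in $G$, the last term of
\eqref{force} contributes $-\Ld(H)$ from the region $y>H$. All other
contributions are bounded by $C(J_\ld(\psi;B_r)+1)$. So
$\langle F_\psi,\zeta\rangle=0$ implies $2\ld-2gH\le C\sqrt\ld$.
\end{proof}

\subsection{The asymptotic widths}

Let $n_j\to\infty$ and $(m_j,\ld_j)\to(m,\ld)$ with $\ld>gH$. Extend
$\psi_{n_j,m_j,\ld_j}$ by $Q$ for $y\ge T_{n_j}$. These functions are eventually
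local minimizers in any given bounded open subset of $\{y>0\}$. By Lemma
\ref{cont} a subsequence converges locally uniformly, and we call its limit
$\psi$ a \emph{limit flow} with parameters $(m,\ld)$.

A limit flow is nondecreasing in $x$, is uniformly continuous in $\overline D$,
and equals $m$ on $N$. By Lemma \ref{compact} it is a local minimizer in
$\{y>0\}$, and it is balanced on $I_i$ if the approximating functions are.

\begin{proposition}\label{width}
Let $\psi$ be a limit flow with parameters $(m,\ld)$.

{\rm(1)} If $\psi$ is balanced on $I_2$, then $m>0$, and there is $h_2\in[0,H]$
such that, with $q_2=\sqrt{\Ld(h_2)}$,
\[
Q-m=q_2h_2,\qquad \lim_{x\to+\infty}\psi(x,y)=f_2(y):=\min\{m+q_2y,\,Q\}.
\]

{\rm(2)} If $\psi$ is balanced on $I_1$, then $m<Q$, and there is $h_1\in[0,H]$
such that, with $q_1=\sqrt{\Ld(h_1)}$,
\[
m=q_1h_1,\qquad \lim_{x\to-\infty}\psi(x,y)=f_1(y):=\max\{m-q_1y,\,0\}.
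\]
Both limits are uniform for $0\le y\le H$.
\end{proposition}

\begin{proof}
We prove (1), working in $O=\{x>R,\ y>0\}$ with $R>\sup g_2$. The proof of (2)
is its mirror image, carried out for $Q-\psi$ in $\{x<-R,\ 0<y<H'\}$ with
$H<H'<H_1$ and $R$ large.

{\bf Step 1.} \emph{The profile.} The translates $\psi(x+j,y)$ are local
minimizers in $O$ and are balanced on $I_2$. By monotonicity and uniform
continuity they converge uniformly to a continuous function $f(y)$, with
$f(0)=m$ and $f=Q$ for $y\ge H$. By Lemma \ref{compact}, $f$ is a local
minimizer in $O$ and $F_f=0$ in $O$. With $\chi=\chi_f$, this equation reads
$(\Ld\chi-f'^2)'=-2g\chi$. Integrating from above, we obtain the hydrostatic law
\begin{equation}\label{hydro}
\Ld\chi-f'^2=2g\int_y^H\chi\qquad\text{for a.e. }y\in(0,H).
\end{equation}
Let $h_2\ge0$ be the least number such that $\chi=0$ on $(h_2,\infty)$. By
continuity, $f=Q$ on $[h_2,\infty)$. Since $\{\chi=1\}$ is open, the right side
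of \eqref{hydro} is positive for $y<h_2$. This forces $\chi=1$ a.e.\ in
$(0,h_2)$. By Lemma \ref{harm}(1), $f$ is affine there, and \eqref{hydro} gives
$f'^2=\Ld(h_2)$. Thus $f=f_2$ and $Q-m=q_2h_2$.

{\bf Step 2.} \emph{The case $m=0$ is impossible.} If $m=0$, then $h:=h_2>0$ and
$q_2=Q/h$. We show that lifting the fluid off the ground lowers the energy. For
functions of $y$ put $e(\phi)=\int_0^H(\phi'^2+\Ld\chi_\phi)\,dy$. Let
$\phi_t=Q\,\tau\big((y-t)/(h-t)\big)$, so that $\phi_0=f$. Then
\[
e(\phi_t)=\frac{Q^2}{h-t}+\int_t^h\Ld,\qquad
\frac{d}{dt}\Big|_{t=0}e(\phi_t)=\Ld(h)-\Ld(0)<0 .
\]
Fix $t>0$ with $e(\phi_t)<e(f)$. For small $\delta$, the function
$\tilde f=\phi_t+q_2(\delta-|y-\delta|)_+$ still has $e(\tilde f)<e(f)$, and it
equals $f$ outside $[\delta,h]$. Replace $f$ by $\tilde f$ over an $x$-interval
of length $L$, and interpolate linearly over the two adjacent unit intervals.
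The energy changes by $L(e(\tilde f)-e(f))+O(1)$. For large $L$ this contradicts
the minimality of $f$.
\end{proof}

\section{Existence of the impinging jet}

\subsection{The choice of the parameters}

\begin{proposition}\label{choice}
If $Q>\sqrt{32gH^3/27}$, there is a limit flow that is balanced on $I_0$, $I_1$
and $I_2$.
\end{proposition}

\begin{proof}
The hypothesis allows us to fix $\ld_*>gH$ with $32\ld_*^3<27g^2Q^2$. Then
\begin{equation}\label{small}
h^2(2\ld_*-2gh)\le\frac{8\ld_*^3}{27g^2}<\frac{Q^2}{4}\qquad\text{for all }h\ge0 .
\end{equation}
Fix $\ld^*>\max\{\ld_*,C_0\}$. We regard the rectangle
$\Pi=[0,Q]\times[\ld_*,\ld^*]$ as a topological triangle with the sides
\begin{gather*}
\Sigma_0=\{\ld=\ld^*\},\\
\Sigma_1=\{m=Q\}\cup\{\ld=\ld_*,\ m\ge Q/2\},\qquad
\Sigma_2=\{m=0\}\cup\{\ld=\ld_*,\ m\le Q/2\}.
\end{gather*}
Let $\mathcal C_i^n$ be the set of $(m,\ld)\in\Pi$ for which $\psi_{n,m,\ld}$ is
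balanced on $I_i$. These sets are closed by Proposition \ref{mono} and Lemma
\ref{compact}. By Lemma \ref{cover} they cover $\Pi$, and
$\mathcal C_0^n\cap\Sigma_0=\varnothing$.

Suppose that $\mathcal C_2^n$ meets $\Sigma_2$ for infinitely many $n$. Then some
limit flow with parameters in $\Sigma_2$ is balanced on $I_2$. Proposition
\ref{width} gives $m>0$, so $\ld=\ld_*$ and $m\le Q/2$. It also gives
$h_2\sqrt{2\ld_*-2gh_2}=Q-m\ge Q/2$, contrary to \eqref{small}. Hence
$\mathcal C_2^n\cap\Sigma_2=\varnothing$ for large $n$. In the same way,
$\mathcal C_1^n\cap\Sigma_1=\varnothing$ for large $n$.

By Theorem \ref{KKM}, for each large $n$ there is a point
$(m_n,\ld_n)\in\mathcal C_0^n\cap\mathcal C_1^n\cap\mathcal C_2^n$. Any limit
flow obtained from $\psi_{n,m_n,\ld_n}$ has the required property.
\end{proof}

From now on $\psi$ is this limit flow, and $\Omega_0=\{y>0,\ 0<\psi<Q\}$. By
Proposition \ref{width} we have $0<m<Q$ and $h_1,h_2>0$, and
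\begin{equation}\label{between}
f_1\le\psi\le f_2,\qquad f_1<m<f_2\qquad\text{in }D .
\end{equation}
By the strong maximum principle, $G\subset\Omega_0$. The horizontal sections of
$\Omega_0$ are thus nonempty intervals for $0<y<H_2$, so $\Omega_0$ is
connected. The harmonic function $\psi_x\ge0$ does not vanish identically.
Therefore
\begin{equation}\label{pos}
\psi_x>0\quad\text{in }\Omega_0 .
\end{equation}

\subsection{The continuous fit condition}

\begin{proposition}\label{cfit}
For $i=1,2$ we have $h_i<H$ and $\ell_i=(-1)^i$. The free boundary $\Gamma_i$ is
the graph of $k_i$ over $(h_i,H)$. There $k_i$ is analytic, and
$(-1)^ik_i(y)\to+\infty$ as $y\downarrow h_i$. Moreover $\psi_x>0$ on
$\Gamma_i$, and $I_0\subset\Omega_0$.
\end{proposition}

\begin{proof}
We treat $i=2$; the case $i=1$ is symmetric.

{\bf Step 1.} Let $\gamma\subset\p\Omega_0\cap\{0<y\le H\}$ be a smooth arc up to
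which $\psi$ is smooth, and on which $\psi$ is constant and
$|\nabla\psi|^2=\Ld$. We claim that $\psi_x>0$ on $\gamma$. At a point of
$\gamma$ where $\psi_x=0$, we have $\psi_y\ne0$ and the tangent is horizontal.
Differentiating $|\nabla\psi|^2=\Ld(y)$ along $\gamma$ gives $\psi_{xy}=0$ at
that point. This contradicts Hopf's lemma for the positive harmonic function
$\psi_x$. In particular, $\psi_x>0$ on $\Gamma_2$.

{\bf Step 2.} Suppose that $\ell_2\ne1$. If $\ell_2>1$, choose
$x_0\in(1,\ell_2)$. If $\ell_2<1$, choose $x_0\in(\max\{\ell_2,-1\},1)$. In a
small disc centred at $(x_0,H)$, the set $\Omega_0$ is the lower half in the
first case and the upper half in the second. On the other half, and on the
horizontal diameter, $\psi=Q$. By reflection $\psi$ is smooth up to the
diameter. Since $\psi$ is balanced on $I_2$ and $I_0$, formula \eqref{jump}
gives $|\nabla\psi|^2=\Ld$ on the diameter. But $\psi_x=0$ there, contrary to
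Step 1. Hence $\ell_2=1$, and likewise $\ell_1=-1$. Now $\chi_\psi=1$ a.e.\ near
each point of $I_0$. Lemma \ref{harm}(1) and the strong maximum principle give
$I_0\subset\Omega_0$.

{\bf Step 3.} As $f_1<Q$, we have $k_2>-\infty$. By Step 1, $\Gamma_2$ is locally
an analytic graph over the $y$-axis, with $\Omega_0$ on its left. So the set
$Y=\{y\in(0,H):k_2(y)<\infty\}$ is open, $k_2$ is analytic on $Y$, and its graph
is $\Gamma_2$. By \eqref{between}, $Y$ does not meet $(0,h_2)$. By Step 2, $Y$
has a component $(h,H)$, and necessarily $h\ge h_2$. Since $k_2(h)=+\infty$ and
$\{\psi=Q\}$ is closed, $k_2(y)\to+\infty$ as $y\downarrow h$.

Suppose that $h>h_2$, and fix $\rho>0$ with $h_2<h-2\rho$ and $h+2\rho<H$. For
all large $t$, the length of $\Gamma_2$ in $B_\rho((t,h))$ is at least $\rho$.
On the other hand, $Q-\psi\to0$ uniformly in $B_{2\rho}((t,h))$ as
$t\to+\infty$. Testing \eqref{riesz} with a cut-off function gives a
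contradiction. So $h=h_2$ and $Y=(h_2,H)$.
\end{proof}

Thus $\Omega_0$ is bounded by $N$, $N_i$ and $\Gamma_i$, and $\psi$ solves
\eqref{fbp}. Its gradient is continuous up to $\p\Omega_0\setminus\{A_1,A_2\}$.
This follows from reflection on $N$, from Schauder estimates on $N_i$, and from
Lemma \ref{harm}(2) on $\Gamma_i$.

\subsection{The smooth fit condition}

\begin{proposition}\label{sfit}
The gradient $\nabla\psi$ extends continuously to $A_i$ from $\Omega_0$, with
$\psi_x(A_i)>0$. Moreover $k_i'(y)\to g_i'(H)$ as $y\uparrow H$.
\end{proposition}

\begin{proof}
We consider $A_2$; the argument at $A_1$ is its mirror image. By Proposition
\ref{cfit}, the part of $\Omega_0$ in a suitable small rectangle centred at
$A_2$ is a Jordan domain $U$.

{\bf Step 1.} \emph{A conformal coordinate.} Let $\Phi$ be holomorphic in $U$
with $\im\Phi=Q-\psi$. Compose $\Phi$ with a Riemann map from the upper
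half-plane onto $U$ that sends $0$ to $A_2$. By Carath\'eodory's theorem, the
imaginary part of the composition vanishes continuously on the real axis near
$0$, and it is positive above the axis. By reflection, the composition is
analytic at $0$ with nonzero derivative. Normalize $\Phi(A_2)=0$. Then $\Phi$
maps a neighbourhood of $A_2$ in $\overline U$ homeomorphically onto a closed
half-disc, conformally in the interior. One radius corresponds to $N_2$ and the
other to $\Gamma_2$.

{\bf Step 2.} \emph{On both radii, $y$ is a H\"older function of $\Phi$.} Along
both arcs $\Phi$ is real and monotone, and
$|d\Phi|=|\nabla\psi|\,ds\ge|\nabla\psi|\,|dy|$. On $\Gamma_2$ we have
$|\nabla\psi|\ge\sqrt{\Ld(H)}$, so $y$ is a Lipschitz function of $\Phi$.

At the point of $N_2$ of height $H+r$, with $r$ small, there is a tangent disc
in $G$ of radius $cr$. Since $G$ is a Lipschitz domain near $A_2$, the centre of
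this disc is joined to a fixed point of $G$ by a Harnack chain of length
$O(\log(1/r))$. Harnack's inequality for $Q-\psi$ and Hopf's barrier give
$|\nabla\psi|\ge c(y-H)^M$ on $N_2$ near $A_2$, for some $M>0$. Integrating, we
get $|\Phi(X)-\Phi(X')|\ge c|y-y'|^{M+1}$ for points $X,X'$ of this arc with
heights $y,y'$.

{\bf Step 3.} \emph{Reflection.} The function $w=\psi_y+i\psi_x=-\Phi'$ is
holomorphic, and $\im w>0$ by \eqref{pos}. So $\omega=\log w$ is holomorphic
with $0<\im\omega<\pi$. It is continuous up to the two arcs away from $A_2$,
because $w\neq0$ there. On $N_2$ we have $w=\psi_x\,(i-g_2'(y))$. Hence
\[
\re\omega=\tfrac12\log\Ld(y)\ \text{ on }\Gamma_2,\qquad
\im\omega=\arg\big(i-g_2'(y)\big)\ \text{ on }N_2 .
\]
By Step 2, these data are H\"older functions of $\sqrt\Phi$, which ranges over a
quarter disc. Lemma \ref{mixed} shows that $\omega$ extends continuously to
$A_2$. So $w(A_2)$ is a positive multiple of $i-g_2'(H)$. Therefore
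$\psi_x(A_2)>0$, and $k_2'=-\psi_y/\psi_x\to g_2'(H)$.
\end{proof}

Define $(u,v,p)$ by \eqref{uvp}. These functions are analytic in $\Omega_0$ and
continuous in $\overline\Omega_0$. Propositions \ref{cfit} and \ref{sfit} show
that all four properties of Definition \ref{def} hold. Together with
\eqref{pos} they also give $v=-\psi_x<0$ in
$\Omega_0\cup\Gamma_1\cup\Gamma_2$. This proves the existence statement and
part (1) of Theorem \ref{thm1}.

\section{Asymptotic behavior in the far field}

The downstream limits of $\psi$ are given by Proposition \ref{width}, with
$Q_1=m$ and $q_i=Q_i/h_i$. It remains to find the upstream limit. For $y>0$ put
$f(y)=\lim_{x\to-\infty}\psi(x,y)$. Then $f=f_1$ on $(0,H]$, $f=0$ on $[H,H_1)$
and $f=Q$ on $[H_2,\infty)$. We claim that
\begin{equation}\label{up}
f(y)=Q\,\frac{y-H_1}{H_2-H_1}\qquad\text{for }H_1\le y\le H_2 .
\end{equation}
Let $[a,b]\subset(H,H_2)$. For large $R$ we have $\psi<Q$ in
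$\{x<-R,\ a<y<b\}$, so $\psi$ is subharmonic there. As a decreasing limit of
subharmonic functions, $f$ is convex on $(H,H_2)$, and in particular continuous
at $H_1$. In $\{y>H_1\}$ we have $\psi>0$, so $\psi$ is superharmonic there.
Hence $f''\le0$ on $(H_1,\infty)$ in the sense of distributions. It follows
that $f$ is affine on $(H_1,H_2)$ and has no jump at $H_2$. This proves
\eqref{up}.

In each of the three ends, interior estimates for harmonic functions show that
all derivatives of $\psi$ converge, locally uniformly in $y$, to those of the
affine limit. The limits in Theorem \ref{thm2} now follow from \eqref{uvp}. The
relation between the fluxes is $q_i^2=\Ld(h_i)$. It determines $Q_1$, because
one side increases with $Q_1\in(0,Q)$ and the other decreases. Theorem
\ref{thm2} is proved.

\section{Properties of the interface $\Gamma$}

Let $\Gamma=\Omega_0\cap\{\psi=m\}$ and $H_3=H_1+m(H_2-H_1)/Q$. The next
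proposition completes the proof of Theorem \ref{thm1}.

\begin{proposition}
The set $\Gamma$ is an analytic graph $x=k(y)$, $0<y<H_3$, and $k(y)\to-\infty$
as $y\uparrow H_3$. It is the only streamline that separates the two sheets.
The limit $k(0+0)$ exists and is finite, and $k'(0+0)=0$.
\end{proposition}

\begin{proof}
Let $0<c<Q$. By \eqref{pos}, the streamline $\Omega_0\cap\{\psi=c\}$ is an
analytic graph over the set of heights $y>0$ for which
$\psi(-\infty,y)<c<\psi(+\infty,y)$. By Proposition \ref{width} and \eqref{up},
this set is an interval with upper end $H_1+c(H_2-H_1)/Q$. Its lower end is
$(m-c)/q_1$ if $c\le m$, and $(c-m)/q_2$ if $c\ge m$.

On the horizontal line through the upper end, $\psi>c$. So the streamline tends
to $x=-\infty$ there, inside the nozzle. For the same reason it tends to
$x=-\infty$ at the lower end if $c<m$. If $c>m$, then $\psi<c$ on the line
through the lower end, and the streamline tends to $x=+\infty$. This proves the
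assertions up to the behavior of $\Gamma$ at the ground.

The odd extension of $\psi-m$ is harmonic in $\{|y|<\min\{h_1,h_2\}\}$. In this
strip $\Theta=(\psi-m)/y$ is analytic and even in $y$. Hopf's lemma for $\psi_x$
gives $\Theta_x(x,0)=\psi_{xy}(x,0)>0$. Also $\Theta(x,0)=\psi_y(x,0)$ tends to
$-q_1$ as $x\to-\infty$ and to $q_2$ as $x\to+\infty$. So $\Theta$ has exactly
one zero $S$ on $N$. By the implicit function theorem, the zero set of $\Theta$
near $S$ is the graph of an even analytic function of $y$. For small $y>0$ this
function is $k$. Hence $\Gamma$ ends at $S$, and $k'(0+0)=0$.
\end{proof}

\section{Appendix}

We state the two quoted theorems and prove the lemma used for the smooth fit.

\begin{theorem}[Alt--Caffarelli {\cite[Section 8]{AC}}]\label{AC}
Let $B\subset\R^2$ be a disc, and let $a$ be positive and real analytic near
$\overline B$. Suppose that $\phi\in H^1(B)$, $\phi\ge0$, minimizes
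$\int_B|\nabla\phi|^2+a1_{\{\phi>0\}}$ among the nonnegative functions with the
same trace. Then $B\cap\p\{\phi>0\}$ is locally an analytic arc with
$\{\phi>0\}$ on one side. From that side $\phi$ is smooth up to the arc, and
$|\nabla\phi|^2=a$ on it.
\end{theorem}

\begin{theorem}[Knaster--Kuratowski--Mazurkiewicz \cite{KKM}]\label{KKM}
Let closed sets $\mathcal C_0,\mathcal C_1,\mathcal C_2$ cover a triangle with
closed sides $\Sigma_0,\Sigma_1,\Sigma_2$. If
$\mathcal C_i\cap\Sigma_i=\varnothing$ for each $i$, then the three sets have a
common point in the triangle.
\end{theorem}

The hypothesis implies the usual one: each side is covered by the two sets with
the other indices, and the vertex opposite $\Sigma_i$ lies in $\mathcal C_i$.

\begin{lemma}\label{mixed}
Let $\omega$ be holomorphic, with bounded imaginary part, in a quarter disc with
vertex $0$. Let $\omega$ be continuous up to the two bounding radii $r_1,r_2$,
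except possibly at $0$. If $\re\omega|_{r_1}$ and $\im\omega|_{r_2}$ are
H\"older continuous up to $0$, then $\omega$ extends continuously to $0$.
\end{lemma}

\begin{proof}
Extend $\re\omega|_{r_1}$ to an even, compactly supported H\"older function on
the line through $r_1$. Let $\omega_1$ be its Schwarz integral in the half-plane
that contains the quarter disc. By the Plemelj--Privalov theorem \cite{Mu},
$\omega_1$ is continuous up to the line. It satisfies $\re\omega_1=\re\omega$ on
$r_1$, and it is real on $r_2$ because the data are even. In the same way we
find a holomorphic $\omega_2$, continuous on the closed quarter disc, with
$\im\omega_2=\im\omega$ on $r_2$ and $\re\omega_2=0$ on $r_1$.

The function $\omega-\omega_1-\omega_2$ is purely imaginary on $r_1$ and real on
$r_2$. Two Schwarz reflections extend it to a holomorphic function in a
punctured disc, with bounded imaginary part. Its singularity at $0$ is
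therefore removable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} H. W. Alt and L. A. Caffarelli, Existence and regularity for a
minimum problem with free boundary, \emph{J. Reine Angew. Math.} 325 (1981),
105--144.

\bibitem{ACF1} H. W. Alt, L. A. Caffarelli and A. Friedman, Asymmetric jet
flows, \emph{Comm. Pure Appl. Math.} 35 (1982), 29--68.

\bibitem{ACF2} H. W. Alt, L. A. Caffarelli and A. Friedman, Jet flows with
gravity, \emph{J. Reine Angew. Math.} 331 (1982), 58--103.

\bibitem{ACF3} H. W. Alt, L. A. Caffarelli and A. Friedman, Axially symmetric
jet flows, \emph{Arch. Rational Mech. Anal.} 81 (1983), 97--149.

\bibitem{BZ} G. Birkhoff and E. H. Zarantonello, \emph{Jets, Wakes, and
Cavities}, Academic Press, New York, 1957.

\bibitem{CDW} J. Cheng, L. Du and Y. Wang, Two-dimensional impinging jets in
hydrodynamic rotational flows, \emph{Ann. Inst. H. Poincar\'e Anal. Non
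Lin\'eaire} 34 (2017), 1355--1386.

\bibitem{CDX} J. Cheng, L. Du and Z. Xin, Incompressible impinging jet flow
with gravity, arXiv:1808.01494.

\bibitem{CDZ} J. Cheng, L. Du and Q. Zhang, Existence and uniqueness of axially
symmetric compressible subsonic jet impinging on an infinite wall,
\emph{Interfaces Free Bound.} 23 (2021), 1--58.

\bibitem{CG} J. Cheng and Z. Gu, Complete uniqueness for two-dimensional
asymmetric incompressible jet flows, arXiv:2611.09070.

\bibitem{Fr} A. Friedman, \emph{Variational Principles and Free-Boundary
Problems}, Wiley, New York, 1982.

\bibitem{GG} M. Giaquinta and E. Giusti, On the regularity of the minima of
variational integrals, \emph{Acta Math.} 148 (1982), 31--46.

\bibitem{KKM} B. Knaster, C. Kuratowski and S. Mazurkiewicz, Ein Beweis des
Fixpunktsatzes f\"ur $n$-dimensionale Simplexe, \emph{Fund. Math.} 14 (1929),
132--137.

\bibitem{KW} D. Kriventsov and G. S. Weiss, Rectifiability, finite Hausdorff
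measure, and compactness for non-minimizing Bernoulli free boundaries,
arXiv:2306.10131.

\bibitem{LSTX} Y. Li, W. Shi, L. Tang and C. Xie, Variational structure and
two-dimensional subsonic jet flows for compressible Euler system with general
incoming flows, arXiv:2006.05672.

\bibitem{Mu} N. I. Muskhelishvili, \emph{Singular Integral Equations},
Noordhoff, Groningen, 1953.

\bibitem{VW} E. Varvaruca and G. S. Weiss, A geometric approach to generalized
Stokes conjectures, \emph{Acta Math.} 206 (2011), 363--403.

\bibitem{Wi} K.-O. Widman, H\"older continuity of solutions of elliptic
systems, \emph{Manuscripta Math.} 5 (1971), 299--308.

\end{thebibliography}

\end{document}
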